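\documentclass{amsart}
\usepackage{amscd,amssymb}

\renewcommand\phi{\varphi}
\newcommand\gm{\mathbb{G}_{\mathrm m}}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\cPic{{\mathcal{P}\!\mathit{ic}}}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\spec{Spec}
\DeclareMathOperator\codim{codim}
\DeclareMathOperator\St{St}
\DeclareMathOperator\tr{tr}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\fa{\mathfrak a}
\newcommand\fm{\mathfrak m}
\newcommand\aff{{\mathrm{aff}}}
\renewcommand\theenumi{\roman{enumi}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
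\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem*{conventions*}{Conventions}

\title[Closed orbits and the partial Fourier--Mukai transform]
{Closed orbits and the partial Fourier--Mukai transform for degenerate abelian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A degenerate abelian scheme $X\to B$ is a family of abelian torsors with singular fibers of a controlled kind. Arinkin and Fedorov proved that its Picard space $\Pic^\tau(X/B)$ is smooth over $B$, computed the direct image of the universal line bundle, and deduced that the Fourier--Mukai transform is fully faithful.

We give a short proof of their theorem under the original hypotheses. The main simplification is to restrict line bundles from a singular fiber to a closed orbit. This orbit is an abelian variety, and the support estimate on which the theorem rests becomes the finiteness of the kernel of a polarization.
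\end{abstract}

\maketitle

\section{Introduction}
For an abelian variety of dimension $g$, the direct image of the Poincar\'e line bundle on the dual variety is the skyscraper sheaf at the origin, placed in degree~$g$. This computation of Mumford~\cite[Sect.~13]{Mumford} is the reason why the Fourier--Mukai transform is an equivalence~\cite{Mukai}. Arinkin and Fedorov~\cite{AF} extended it to \emph{degenerate abelian schemes}, a class of families with singular fibers that includes projective Lagrangian fibrations with integral fibers. Our purpose is to give a simpler proof of their theorem.

\subsection{}\label{sect:special}
Here is a special case that requires few definitions. Work over a field of characteristic zero, and consider a flat projective morphism $X\to B$ between smooth connected schemes, with geometrically integral fibers of dimension $g$. Suppose that its smooth locus $A$ is a commutative $B$-group scheme whose translations extend to an action on $X$. Write $\delta(A_b)$ for the dimension of the affine part of the group $A_b$. The fiberwise numerically trivial line bundles are parameterized by an algebraic space $\Pic^\tau(X/B)$, and there is a universal line bundle $L$ on $\Pic^\tau(X/B)\times_BX$.

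\begin{theorem*}[Arinkin--Fedorov]
Assume that, for each $j$, the closure of the locus $\delta(A_b)\ge j$ has codimension at least $j$ in $B$. Then
\begin{itemize}
\item $\Pic^\tau(X/B)$ is smooth over $B$;
\item $Rp_{1,*}L$ is a line bundle on the zero section, placed in degree $g$;
\item $L$ is the kernel of a fully faithful functor $D(\Pic^\tau(X/B))\to D(X)$.
\end{itemize}
\end{theorem*}

The general statement, which is the one we prove, is Theorem~\ref{th:main} together with Corollary~\ref{co:FM}. There $X$ may be singular, the fibers may be reducible, and no section is required.

\subsection{The argument}
The translates of an ample line bundle $\Theta$ give a family $a^*\Theta\otimes\Theta^{-1}$ of line bundles on $X_b$, indexed by $a\in A_b$. The central estimate says that the members with non-zero cohomology form a set of dimension at most $\delta(A_b)$. In~\cite[Sects.~4--6]{AF} it is proved by pulling the line bundles back to an \emph{open} orbit. That orbit is not proper, so the loci where line bundles become trivial need not be constructible. The proof therefore develops quasi-constructible sets, a structure theorem for quasi-subgroups, an affineness criterion for them, and the formalism of squarish and cubish line bundles.

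We use a \emph{closed} orbit. By Borel's fixed point theorem, the abelian quotient of $A_b$ has a finite equivariant morphism to $X_b$. After pullback along this morphism, our family is the ordinary polarization of an abelian variety, and the estimate follows directly (Proposition~\ref{pr:fiber}). None of the notions just listed is needed, nor are theta groups.

The rest of the proof also becomes shorter. A single minimal complex, over the local ring of $A$ at a point of the zero section, gives the vanishing of cohomology, the equality $h^1(X_b,\cO)=g$, and the scheme structure of the direct image (Proposition~\ref{pr:local}). For Theorem~\ref{th:main} we therefore do not have to construct the scheme-theoretic triviality locus, prove in advance that $\Pic^\tau$ is separated, apply Serre duality to the Poincar\'e bundle, or construct $\Pic^0(X/B)$.

\subsection{Earlier work}
The plan of combining a support estimate with an acyclicity lemma and the Koszul complex is Mumford's. Arinkin~\cite{Arinkin} adapted it to compactified Jacobians. He observed that a line bundle with non-zero cohomology is trivial on an open orbit, and obtained the estimate from the Abel--Jacobi map and a countability argument on the Jacobian of the normalized curve. Our Proposition~\ref{pr:fiber} is modeled on that argument, with the closed orbit as a substitute for the curve. Abel--Jacobi maps are used for a similar estimate on Hitchin fibers in~\cite{Li}.

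From~\cite{AF} we keep the shifted Poincar\'e bundle, the idea of taking a determinant of cohomology, and the top cup product argument, of which Proposition~\ref{pr:injective} is a pointwise form. Borel's theorem and the affineness of stabilizers also occur in~\cite[Sect.~5.4]{AF}, where they serve a different end, namely to express $\delta$ through stabilizers. The smoothness of the power maps of the Picard space is due to Grothendieck~\cite[Thm.~2.5]{FGA} and is applied in both~\cite{Arinkin} and~\cite{AF}. Another way to polarize the abelian quotient of a group is a lemma of Raynaud, discussed in~\cite{AnconaFratila}; we do not need it. No result of~\cite{AF} or~\cite{Arinkin} is assumed below.

The second theorem of~\cite{AF}, that integrable systems are degenerate abelian schemes, is a separate statement and is not considered here; see~\cite{Kim} for a generalization.

\subsection{Conventions}
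The ground field $k$ has characteristic zero. Subscripts denote fibers and base changes, and $p_1,p_2$ are the projections of a product. The notation $D(-)$ refers to the quasicoherent derived category. Projectivity of a morphism is understood Zariski locally on the target. For an algebraic group $G$, let $G^\aff$ be its largest connected affine subgroup and put $\delta(G):=\dim G^\aff$. If $G$ is connected, then $G/G^\aff$ is an abelian variety by Chevalley's theorem.

\section{Main results}
Throughout, $B$ is a smooth $k$-scheme of pure dimension, locally of finite type.

\begin{definition}[{\cite[Def.~2.1]{AF}}]\label{def:DAS}
Let $\pi:X\to B$ be a morphism of schemes, and let $\mu:A\times_BX\to X$ be an action of a $B$-group scheme $A$. These data form a \emph{degenerate abelian scheme} if
\begin{enumerate}
\item $\pi$ is flat, projective and Gorenstein, with non-empty, reduced, connected, pure-dimensional geometric fibers;
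\item\label{DAS:omega} $\omega_{X/B}\simeq\pi^*\ell_1$ for a line bundle $\ell_1$ on $B$;
\item $A$ is commutative, smooth and of finite type over $B$;
\item\label{DAS:delta} $\codim\overline{\{b\in B:\delta(A_b)\ge j\}}\ge j$ for all $j\ge0$;
\item\label{DAS:torsor} $X$ is an $A$-torsor over a dense open subset $B_0\subset B$;
\item\label{DAS:stab} each fiber of $\pi$ contains a point with finite stabilizer.
\end{enumerate}
\end{definition}

Let $g$ be the relative dimension of $\pi$. We write $\cPic^\tau=\cPic^\tau(X/B)$ for the stack of fiberwise numerically trivial line bundles and $\cL$ for the universal line bundle on $\cPic^\tau\times_BX$. The stack is a $\gm$-gerbe over an algebraic space $\Pic^\tau=\Pic^\tau(X/B)$. The line bundle $\cO_X$ trivializes this gerbe along the zero section, so there is a Cartesian square
\begin{equation}\label{eq:square}
\begin{CD}
B\times\mathrm B(\gm) @>\iota>> \cPic^\tau\\
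@VVV @VVV\\
B @>>> \Pic^\tau.
\end{CD}
\end{equation}
For a sheaf $\ell$ on $B$, let $\ell^{(1)}$ be the sheaf on $B\times\mathrm B(\gm)$ obtained by giving $\ell$ the $\gm$-action of weight one.

\begin{theorem}[{\cite[Thm.~1]{AF}}]\label{th:main}
For any degenerate abelian scheme,
\begin{enumerate}
\item\label{th:smooth} $\Pic^\tau$ and $\cPic^\tau$ are smooth over $B$;
\item\label{th:image} the sheaf $\ell:=R^g\pi_*\cO_X$ is a line bundle, and
\[
    Rp_{1,*}\cL\simeq\iota_*\ell^{(1)}[-g].
\]
\end{enumerate}
\end{theorem}

Let $D^{(-1)}(\cPic^\tau)\subset D(\cPic^\tau)$ consist of the complexes whose cohomology sheaves have $\gm$-weight $-1$.

\begin{corollary}[{\cite[Cor.~2.4]{AF}}]\label{co:FM}
For any degenerate abelian scheme, the following functor is fully faithful:
\[
    \Phi:D^{(-1)}(\cPic^\tau)\to D(X),\qquad\cF\mapsto Rp_{2,*}(\cL\otimes p_1^*\cF).
\]
\end{corollary}

Both statements are proved in Section~\ref{sect:proof}.

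\begin{remark}
The situation of Section~\ref{sect:special} is a special case. There $\pi$ is a local complete intersection, \eqref{DAS:torsor} is generic smoothness, and the zero section gives~\eqref{DAS:stab}. The line bundle $\omega_{X/B}$ is represented by a vertical divisor, which comes from $B$ because the fibers are integral. Finally, $L$ trivializes the gerbe and identifies $D^{(-1)}(\cPic^\tau)$ with $D(\Pic^\tau)$.
\end{remark}

\section{The Picard space and first reductions}

\subsection{}
We use the following general facts, valid for any flat projective morphism with non-empty, reduced and connected geometric fibers. The relative Picard functor is an algebraic space locally of finite type over $B$~\cite[Thm.~7.3]{Artin}, and the Picard stack is a $\gm$-gerbe over it. The subspace $\Pic^\tau$ is open and of finite type over $B$~\cite[Exp.~XIII, Thms.~4.6, 4.7]{SGA6}. Its fiber over $b$ is an algebraic group with Lie algebra $H^1(X_b,\cO)$. If $\Lambda$ is an Artin local ring over $B$ with algebraically closed residue field, the $\Lambda$-points of the Picard space are the isomorphism classes of line bundles on $X_\Lambda$. For the last two statements see~\cite[Ch.~8]{BLR}. We also recall a well-known lemma.

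\begin{lemma}\label{lm:section}
On a reduced connected projective scheme over an algebraically closed field, a numerically trivial line bundle with a non-zero section is trivial.
\end{lemma}
\begin{proof}
On each irreducible component, the section either vanishes identically or cuts out an effective divisor of degree zero, which must be empty. Its zero locus is thus open and closed. It is not the whole scheme, by reducedness, so it is empty.
\end{proof}

\subsection{Reductions}\label{sect:reductions}
Theorem~\ref{th:main}\eqref{th:image} follows from the local statement
\begin{equation}\tag{$*$}\label{eq:star}
\text{$\iota$ is a closed embedding, and smooth-locally $Rp_{1,*}\cL\simeq\iota_*\cO[-g]$.}
\end{equation}
Indeed, \eqref{eq:star} shows that $\ell':=\iota^*R^gp_{1,*}\cL$ is a line bundle and that $Rp_{1,*}\cL\simeq\iota_*\ell'[-g]$. The top direct image commutes with base change, so $\ell'=(R^g\pi_*\cO_X)^{(1)}$.

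Both smoothness and~\eqref{eq:star} can be checked locally on $B$ and after extending $k$. Definition~\ref{def:DAS} is stable under extensions of $k$ and under smooth base changes $B'\to B$, since these preserve $\delta$ and codimensions. It is also stable under replacing $A$ by its fiberwise neutral component, which is an open subgroup scheme~\cite[Exp.~$\mathrm{VI_B}$, Thm.~3.10]{SGA3}. We may therefore adopt the following conventions until Theorem~\ref{th:main} is proved.

\begin{conventions*}
The field $k$ is algebraically closed and uncountable, and points are $k$-points unless called generic. The scheme $B$ is affine and connected, the fibers of $A$ are connected, and $\Theta$ is a relatively very ample line bundle on $X$. We write $\zeta:B\to A$ for the zero section and $\fa$ for $\Lie(A/B)$. By~\eqref{DAS:torsor} and flatness, $X$ is integral and $\fa$ has rank $g$.
\end{conventions*}

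\section{Closed orbits and the support estimate}\label{sect:support}
Given a fiberwise numerically trivial line bundle $\theta$ on $X$, consider the \emph{shifted Poincar\'e line bundle}
\[
    P_\theta:=\mu^*\Theta\otimes p_2^*(\Theta^{-1}\otimes\theta)
\]
on $A\times_BX$. Over $a\in A_b$ it restricts to the line bundle $L_a:=a^*\Theta_b\otimes\Theta_b^{-1}\otimes\theta_b$ on $X_b$, which is numerically trivial because $A_b$ is connected. The complex $Rp_{1,*}P_\theta$ is perfect and commutes with base change~\cite[Sect.~5]{Mumford}. Its support is the closed set
\[
    S:=\{a\in A:H^\bullet(L_a)\ne0\}.
\]
In this section we show that $\codim S\ge g$.

\begin{lemma}\label{lm:invariant}
For each $a\in A_b$ there is a line bundle $N$ on $A_b$ such that $\mu^*L_a\simeq N\boxtimes L_a$ on $A_b\times X_b$.
\end{lemma}
\begin{proof}
The numerically trivial line bundles $(a')^*L_a\otimes L_a^{-1}$ form a family indexed by $(a,a')\in A\times_BA$. They are trivial over $B_0$, because numerically trivial line bundles on an abelian variety are translation invariant~\cite[Sect.~8]{Mumford}. The preimage of $B_0$ in $A\times_BA$ is dense. By semicontinuity all members of the family have non-zero sections, so all are trivial by Lemma~\ref{lm:section}.

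Now fix $a$. We have shown that $\mu^*L_a\otimes p_2^*L_a^{-1}$ is trivial on each fiber of $p_1:A_b\times X_b\to A_b$. As $A_b$ is reduced and $H^0(X_b,\cO)=k$, Grauert's theorem shows that it is the pullback of a line bundle on $A_b$.
\end{proof}

\begin{proposition}\label{pr:fiber}
For each $b\in B$ we have $\dim S_b\le\delta(A_b)$.
\end{proposition}
\begin{proof}
Put $G:=A_b$ and let $q:G\to E:=G/G^\aff$ be the abelian quotient. It suffices to show that $q(S_b)$ is finite.

\emph{Step 1: there is a finite $G$-equivariant morphism $f:E\to X_b$.}
Choose $x\in X_b$ with finite stabilizer, and let $W$ be the closure of its orbit, an integral projective variety. The group $G^\aff$ is connected, commutative and affine, so it fixes a point $z\in W$ by Borel's theorem~\cite[Thm.~10.4]{Borel}. The orbit map of $z$ then factors as $f\circ q$, and the fibers of $f$ are cosets of $\St_z/G^\aff$, where $\St_z$ is the stabilizer.

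Consider the representations of $\St_z$ on $\cO_{W,z}/\fm_z^n$. Their kernels decrease with $n$, hence stabilize. An element of all the kernels acts trivially on $\cO_{W,z}$, therefore on $W$, and in particular it fixes $x$. So one of the kernels is finite, and $\St_z$ is affine. Consequently $\St_z/G^\aff$ is finite. Since $E$ is proper, $f$ is finite.

\emph{Step 2: if $a\in S_b$, then $q^*f^*L_a$ has finite order.}
Choose $i$ with $V:=H^i(X_b,L_a)\ne0$, and let $N$ be as in Lemma~\ref{lm:invariant}. Restriction to $G\times\{z\}$ gives $N\simeq q^*f^*L_a$. The automorphism $(p_1,\mu)$ of $G\times X_b$ commutes with $p_1$ and pulls $p_2^*L_a$ back to $\mu^*L_a$. Hence
\[
    \cO_G\otimes V\simeq R^ip_{1,*}\mu^*L_a\simeq N\otimes V.
\]
Taking determinants, we get $N^{\otimes\dim V}\simeq\cO_G$.

\emph{Step 3: only countably many line bundles on $E$ have a pullback of finite order on $G$.}
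The torsion of $\Pic(E)$ is countable, so it is enough to count the line bundles with trivial pullback. Each of them is given by a descent datum on $\cO_G$. This is an invertible function on the smooth connected variety $G\times_EG=G^\aff\times G$, equal to $1$ at the origin. Such a function is determined by finitely many integers, namely its orders along the boundary divisors of a normal compactification.

\emph{Step 4.}
The line bundle $M:=f^*\Theta_b$ is ample by Step~1. Writing $t_e$ for the translation by $e\in E$, we have by equivariance
\[
    f^*L_a\simeq t_{q(a)}^*M\otimes M^{-1}\otimes f^*\theta_b.
\]
The polarization $e\mapsto t_e^*M\otimes M^{-1}$ has finite fibers~\cite[Sect.~6]{Mumford}. By Steps~2 and~3, the set $q(S_b)$ is therefore countable. It is also constructible, and $k$ is uncountable, so it is finite.
\end{proof}

\begin{corollary}\label{co:codim}
The codimension of $S$ in $A$ is at least $g$.
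\end{corollary}
\begin{proof}
Suppose that an irreducible component of $S$ dominates a subvariety of codimension $j$ in $B$. Definition~\ref{def:DAS}\eqref{DAS:delta}, applied to $j+1$, gives $\delta(A_b)\le j$ for a general point $b$ of this subvariety. So the component has dimension at most $(\dim B-j)+j=\dim A-g$.
\end{proof}

\section{The Poincar\'e line bundle near the zero section}
Fix $b\in B$ and put $o:=\zeta(b)$. Let $P$ be the line bundle $P_\theta$ for $\theta=\cO_X$. It defines a $B$-morphism $\phi:A\to\Pic^\tau$ preserving the zero sections. Denote by
\[
    \kappa_b:\fa_b\to H^1(X_b,\cO)
\]
the differential of $\phi_b$ at $o$. Thus, if $v\in\fa_b$ is viewed as a $k[\epsilon]$-point of $A_b$ (with $\epsilon^2=0$), then $\kappa_b(v)$ is the class of the first order deformation $P_v$ of $\cO_{X_b}$.

\subsection{The differential}
The argument for the next statement is that of~\cite[Prop.~7.1]{AF}, carried out at one point.

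\begin{proposition}\label{pr:injective}
The map $\kappa_b$ is injective.
\end{proposition}
\begin{proof}
Shrink $B$ around $b$ so that $\fa$ has a basis $v_1,\dots,v_g$ and $\omega_{X/B}$ has a generator $\sigma$. The action turns the $v_i$ into vertical vector fields on $X$. Let $h_{\alpha\beta}$ be transition functions of $\Theta$, let $c=[dh_{\alpha\beta}/h_{\alpha\beta}]\in H^1(X,\Omega^1_{X/B})$ be its Chern class, and let
\[
    c_i:=[v_i(h_{\alpha\beta})/h_{\alpha\beta}]\in H^1(X,\cO_X)
\]
be the contraction of $c$ with $v_i$. The infinitesimal translation by $v_i$ sends $h_{\alpha\beta}$ to $h_{\alpha\beta}+\epsilon v_i(h_{\alpha\beta})$, so $c_i$ restricts to $\kappa_b(v_i)$ on $X_b$. The cup product is alternating on $H^1$. It is therefore enough to show that $c_1\cdots c_g$ has non-zero image in $H^g(X_b,\cO)=H^g(X,\cO_X)\otimes k(b)$.

Duality theory~\cite[Ch.~3]{Conrad} identifies $\omega_{X/B}$ with $\Omega^g_{X/B}$ on the smooth locus of $\pi$. It also provides an $\cO(B)$-linear map $\tr:H^g(X,\omega_{X/B})\to\cO(B)$, which induces the Serre trace on the generic fiber $X_K$, where $K=k(B)$. We will show that $\tr(c_1\cdots c_g\,\sigma)$ is a unit at $b$, which suffices.

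On the torsor $X_K$ the $v_i$ form a frame. If $\eta_1,\dots,\eta_g$ is the dual coframe, then
\[
    c=\sum_ic_i\eta_i,\qquad\sigma=u\,\eta_1\wedge\dots\wedge\eta_g,\qquad
    u:=\sigma(v_1,\dots,v_g)\in H^0(X_K,\cO)=K.
\]
The trace of $c^g$ is, up to sign, the degree $(\Theta^g)>0$ of $X_K$, as one sees from a finite linear projection to $\mathbb P^g_K$. Hence
\[
    g!\,\tr(c_1\cdots c_g\,\sigma)=\pm u\tr(c^g)=\pm u\,(\Theta^g).
\]

It remains to see that $u$ is a unit at $b$. The points of $X_b$ with finite stabilizer form a non-empty open set and $X_b$ is reduced, so there is such a point $x$ at which $\pi$ is smooth. The $v_i$ form a basis of $T_xX_b$, so $u$ is a unit of $\cO_{X,x}$. By faithful flatness $K\cap\cO_{X,x}=\cO_{B,b}$, and this ring contains both $u$ and $u^{-1}$.
\end{proof}

\subsection{The minimal complex}
We need the following case of the acyclicity lemma~\cite[Ch.~I, Lemme~1.8]{PS}: \emph{if $0\to F_g\to\dots\to F_0$ is a complex of finite free modules over a regular local ring of dimension at least $g$, and its homology in positive degrees has finite length, then this homology vanishes.}

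\begin{proposition}\label{pr:local}
\leavevmode
\begin{enumerate}
\item\label{local:vanish} If $\theta$ is a fiberwise numerically trivial line bundle on $X$ and $\theta_b$ is non-trivial, then $H^\bullet(X_b,\theta_b)=0$.
\item\label{local:koszul} The map $\kappa_b$ is bijective, and $Rp_{1,*}P\simeq\cO_{\zeta(B)}[-g]$ in a neighborhood of $o$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $(R,\fm)$ be the regular local ring $\cO_{A,o}$. Represent the stalk of $Rp_{1,*}P_\theta$ by a minimal complex $F$ of finite free $R$-modules. Then $F^i/\fm F^i=H^i(X_b,\theta_b)$, so $F$ lies in degrees $0,\dots,g$. We claim that the dual complex
\[
    F^\vee:\qquad0\to(F^g)^\vee\to\dots\to(F^1)^\vee\to(F^0)^\vee
\]
is a resolution of the cokernel of its last map. Otherwise, localize at a minimal prime in the support of its higher homology. This prime has height at least $g$ by Corollary~\ref{co:codim}, contradicting the acyclicity lemma.

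\eqref{local:vanish} Here $F^0=0$ by Lemma~\ref{lm:section}. So $F^\vee$ is a minimal resolution of the zero module, that is, $F=0$.

\eqref{local:koszul} Take $\theta=\cO_X$. The complex $F$ begins with
\[
    R\xrightarrow{(r_1,\dots,r_m)}R^m,\qquad m=h^1(X_b,\cO),
\]
so $F^\vee$ is the minimal resolution of $R/I$, where $I=(r_1,\dots,r_m)$. Let $J\subset R$ be the ideal of $\zeta(B)$. It is generated by a regular sequence of length $g$, and $J/\fm J=\fa_b^\vee$. Let us show that $I=J$.

For a non-zero quotient $R'$ of $R$, the complex $F\otimes R'$ computes the cohomology of $P$ over $R'$. Hence the section $1\in H^0(X_b,\cO)$ lifts to a section of $P$ over $R'$ if and only if $IR'=0$. Since $P$ is trivial over $\zeta(B)$, we get $I\subset J$. If $I\ne J$, then by Nakayama's lemma the $r_i$ do not span $\fa_b^\vee$. They are then killed by the surjection $R\to k[\epsilon]$ attached to some non-zero $v\in\fa_b$. So $1$ lifts to a section of $P_v$, which trivializes $P_v$. This means $\kappa_b(v)=0$, contrary to Proposition~\ref{pr:injective}.

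Thus $I=J$. By uniqueness of minimal resolutions, $F^\vee$ is the Koszul complex of $J$. In particular $m=g$, so the injection $\kappa_b$ is bijective. The Koszul complex is self-dual, so $F$ is quasi-isomorphic to $(R/J)[-g]$. By coherence this holds in a neighborhood of $o$.
\end{proof}

\section{Proof of Theorem~\ref{th:main} and of its corollary}\label{sect:proof}

\subsection{Smoothness of the Picard space}\label{sect:smooth}
We first check that \emph{$\phi$ is \'etale at each point $o=\zeta(b)$}. Its tangent map commutes with the surjections onto $T_bB$ and induces $\kappa_b$ on their kernels, so it is bijective. Thus the map $\widehat\cO_{\Pic^\tau,\phi(o)}\to\widehat\cO_{A,o}$ is a surjection onto a regular local ring of the same embedding dimension. Such a map is an isomorphism. In particular, the open subspace $V\subset\Pic^\tau$ where the projection to $B$ is smooth contains the zero section.

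Next, \emph{every point $L\in\Pic^\tau_b$ has a positive power in $V$}. Let $C$ be the closure of $\{L^d:d\ge0\}$ in the algebraic group $\Pic^\tau_b$. The chain $C\supset LC\supset L^2C\supset\dots$ stabilizes, so $C=LC$. Hence the identity lies in the closure of $\{L^d:d\ge1\}$, and this set meets $V$.

Finally, \emph{the $d$-th power map of $\Pic^\tau$ is smooth} for $d\ge1$. We apply the infinitesimal criterion. Let $\Lambda'\to\Lambda$ be a surjection of Artin local $\cO_{B,b}$-algebras with residue field $k$ and with kernel of length one. There is an exact sequence
\[
    H^1(X_b,\cO)\to\Pic(X_{\Lambda'})\to\Pic(X_\Lambda)\to H^2(X_b,\cO),
\]
whose outer terms are uniquely divisible. Suppose that $\alpha\in\Pic(X_\Lambda)$ and that $\beta\in\Pic(X_{\Lambda'})$ lifts $\alpha^d$. The obstruction to lifting $\alpha$ is killed by $d$, so a lift $\alpha'$ exists. The ratio of $\beta$ and $(\alpha')^d$ comes from a class $\xi\in H^1(X_b,\cO)$. Correcting $\alpha'$ by $\xi/d$, we achieve $(\alpha')^d=\beta$, as required.

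So the preimages of $V$ under the power maps are smooth over $B$ and cover $\Pic^\tau$. A $\gm$-gerbe is smooth over its base, and Theorem~\ref{th:main}\eqref{th:smooth} follows.

\subsection{The direct image}
We now prove statement~\eqref{eq:star} of Section~\ref{sect:reductions}.

Let $L$ be a point of $\cPic^\tau$ given by a non-trivial line bundle. Choose a smooth morphism $B'\to\cPic^\tau$ from a connected affine scheme, with $L$ in its image. We now know that $B'$ is smooth over $B$. Hence Proposition~\ref{pr:local}\eqref{local:vanish} applies to $X_{B'}\to B'$ and the pullback $\theta$ of $\cL$, and it gives $H^\bullet(L)=0$. The points of the support of $Rp_{1,*}\cL$ are therefore exactly the trivial line bundles. Over the open complement of the support, the source of $\iota$ is empty and~\eqref{eq:star} holds trivially.

It remains to consider the point $\cO_{X_b}$. Choose an open neighborhood $U\subset A$ of $\zeta(b)$ such that $\phi$ is \'etale on $U$, the subscheme $Z:=\zeta(B)\cap U$ is closed in $U$, and
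\[
    Rp_{1,*}P|_U\simeq\cO_Z[-g].
\]
This is possible by Section~\ref{sect:smooth} and Proposition~\ref{pr:local}\eqref{local:koszul}. The morphism $U\to\cPic^\tau$ classifying $P$ is smooth, because it lifts the \'etale morphism $\phi|_U$ to a $\gm$-gerbe. Its image contains $\cO_{X_b}$. It pulls $Rp_{1,*}\cL$ back to $\cO_Z[-g]$ and, by~\eqref{eq:square}, pulls $\iota$ back to the monomorphism $Z':=U\times_{\Pic^\tau}B\to U$.

We only have to check that $Z'=Z$. Clearly $Z\subset Z'$. Conversely, $P$ is trivial over each point of $Z'$, so these points lie in the support $Z$ of $Rp_{1,*}P|_U$. Moreover, $Z'$ is \'etale over $B$, hence reduced. So $Z'\subset Z$. This proves~\eqref{eq:star}, and with it Theorem~\ref{th:main}.\qed

\begin{remark}
The assignment $v_1\wedge\dots\wedge v_g\mapsto c_1\cdots c_g$ in the proof of Proposition~\ref{pr:injective} is a nowhere vanishing map of line bundles $\wedge^g\fa\to\ell$. Thus $\Theta$ determines an isomorphism $\ell\simeq\wedge^g\fa$.
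\end{remark}

\subsection{Proof of Corollary~\ref{co:FM}}
This is Mukai's argument~\cite[Thm.~2.2]{Mukai}, which we include for completeness. Now $k$ and $B$ are arbitrary again. By~\eqref{eq:star} the zero section of $\Pic^\tau$ is closed, so $\Pic^\tau$ is separated over $B$. As it is also of finite type and $\gm$ is linearly reductive, flat base change and the projection formula hold for all the morphisms below~\cite[Cors.~4.12, 4.13]{HallRydh}. Tensor products are derived.

Grothendieck duality for $\pi$ gives $\ell\otimes\ell_1\simeq R^g\pi_*\omega_{X/B}\simeq\cO_B$. Duality for its base change $p_1$, which can be checked on smooth charts, shows that $\Phi$ has the left adjoint
\[
    \Psi:D(X)\to D^{(-1)}(\cPic^\tau),\qquad
    \cG\mapsto Rp_{1,*}\bigl(\cL^{-1}\otimes p_2^*(\cG\otimes\omega_{X/B})\bigr)[g].
\]
Let $\nu:\cPic^\tau\times_B\cPic^\tau\to\cPic^\tau$ send $(L_1,L_2)$ to $L_1\otimes L_2^{-1}$. It differs from a projection by an automorphism of the source, so it is flat by Theorem~\ref{th:main}\eqref{th:smooth}. By base change and Theorem~\ref{th:main}\eqref{th:image},
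\[
    \Psi\Phi(\cF)\simeq Rp_{2,*}(\cK\otimes p_1^*\cF),\qquad
    \cK=\nu^*(Rp_{1,*}\cL)\otimes\ell_1[g]\simeq\nu^*\iota_*\cO_B^{(1)}.
\]
The base change of $\iota$ along $\nu$ is
\[
    (s,t):\cPic^\tau\times\mathrm B(\gm)\to\cPic^\tau\times_B\cPic^\tau,\qquad(L,N)\mapsto(L\otimes N,L).
\]
So $\cK\simeq(s,t)_*\cN$, where $\cN$ is the tautological line bundle coming from $\mathrm B(\gm)$, and
\[
    \Psi\Phi(\cF)\simeq Rt_*(s^*\cF\otimes\cN).
\]
The functor $t_*$ is exact: it takes invariants under the group $\gm$ of the factor $\mathrm B(\gm)$. Since $\cF$ has weight $-1$, this group acts trivially on the cohomology of $s^*\cF\otimes\cN$. Hence $Rt_*(s^*\cF\otimes\cN)$ maps isomorphically to the restriction of $s^*\cF\otimes\cN$ along $L\mapsto(L,\cO)$, which is $\cF$.

Thus $\Psi\Phi$ is naturally isomorphic to the identity. For an adjoint pair, the existence of any such isomorphism forces the counit to be invertible~\cite[Lemma~A1.1.1]{Johnstone}. Therefore $\Phi$ is fully faithful.\qed

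\end{document}
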